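# A short proof of the Darnière–Junker density and splitting theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each of six varieties of co-Heyting algebras, Darnière and Junker found a density axiom and a splitting axiom. These hold in all existentially closed algebras and imply an embedding property for finite extensions. We give a short proof of both theorems for all six varieties. For the first we double some points of a prime spectrum. For the second we divide one fibre of a map into two parts.

## 1. The theorems

A *co-Heyting algebra*, the order dual of a Heyting algebra, is a bounded distributive lattice with an operation $-$ such that $a-b\le c\iff a\le b\vee c$. Write $\neg a=1-a$. Write $b\ll a$ if $b\le a$ and $a-b=a$. Consider the identities

- (e2) $\neg x\wedge\neg\neg x=0$,
- (e3) $((x\wedge\neg x)-y)\wedge y=0$,
- (e4) $(x-y)\wedge(y-x)\wedge\big((x-\neg y)\vee(\neg y-x)\big)=0$,
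- (e6) $(x-y)\wedge(y-x)=0$,

and the density axioms

- (D) if $c\ll a\ne0$, there is $b\ne0$ with $c\ll b\ll a$;
- (D′) if $a=\neg\neg a\ne0$, there is $b\neq0$ with $b\ll a$.

The table defines varieties $\mathcal V_i$, axioms $D_i$ and terms $\sigma_i$. Its last column is explained in Section 2.

| $i$ | identities of $\mathcal V_i$ | $D_i$ | $\sigma_i(a)$ | cones in a poset of type $i$ |
|---|---|---|---|---|
| 1 | none | D | $0$ | arbitrary |
| 2 | e2 | D | $\neg\neg a$ | directed |
| 3 | e3 | D′ | $0$ | no 3-element chain |
| 4 | e3, e4 | D′ | $\neg a$ | no 3-element chain, at most 3 points |
| 5 | e2, e3 | D′ | $\neg\neg a$ | directed, no 3-element chain |
| 6 | e6 | D | $1$ | linearly ordered |

A *splitting* of $(a,b_1,b_2)$ is a pair of nonzero elements $a_1,a_2$ with
$$a-a_2=a_1\ge b_1,\qquad a-a_1=a_2\ge b_2,\qquad a_1\wedge a_2=b_1\wedge b_2 .$$
The axiom $S_i$ says that $(a,b_1,b_2)$ has a splitting whenever $b_1\vee b_2\ll a\ne0$ and the *side condition* $b_1\wedge b_2\wedge\sigma_i(a)=0$ holds.

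The following are the main results of Darnière and Junker [DJ]. Here $1\le i\le 6$.

**Theorem 1.** *Every existentially closed member of $\mathcal V_i$ satisfies $D_i$ and $S_i$.*

**Theorem 2.** *Let $L\in\mathcal V_i$ satisfy $D_i$ and $S_i$. Let $A$ be a finite subalgebra of $L$, and let $B\in\mathcal V_i$ be a finite extension of $A$. Then $B$ has an embedding into $L$ that fixes $A$ pointwise.*

**Corollary 3.** *For $3\le i\le6$, the axioms of $\mathcal V_i$ together with $D_i$ and $S_i$ axiomatize the model completion of $\mathcal V_i$.*

### Previous work

These six varieties, the Boolean algebras and the trivial variety are the duals of Maksimova's eight amalgamable varieties [M]. The existence of model completions goes back to Pitts [P] and Ghilardi–Zawadowski [GZ].

The only proof of Theorems 1 and 2 in full generality that I know is that of [DJ].

- Theorem 1 is reduced there to finite algebras by compactness and a strong form of the finite model property. The varieties $\mathcal V_2,\mathcal V_4,\mathcal V_5,\mathcal V_6$ are then treated by product decompositions and separate constructions.
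- Theorem 2 rests on a classification of minimal finite extensions by "primitive tuples" and "signatures".

Carai and Ghilardi [CG] adapted this method to Brouwerian semilattices. Darnière [D] used the two theorems to axiomatize the model completion of $\mathcal V_1$.

Recently Ye [Y] gave a topos-theoretic proof that a locally finite local Heyting algebra is existentially closed among local algebras if and only if it satisfies density and a local form of splitting. That paper also relates the two axioms to the α- and β-reductions of finite posets, which go back to de Jongh and Troelstra [JT]; see also [B].

### What is new

The contribution is the proof.

- **Theorem 1 is proved directly for arbitrary algebras.** It needs no finite model property, compactness or product decomposition. The two constructions are adapted from the finite ones for $\mathcal V_1$ in [DJ, §4]. The splitting construction is changed so that only points of $a$ are doubled. It then works in five varieties at once, and in $\mathcal V_4$ after a small adjustment.
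- **Theorem 2 needs no classification of extensions.** We never compute a generated subalgebra or compare two extensions. After the de Jongh–Troelstra reduction, reproved in Step 1 of Section 4, only one equation between sets has to be arranged, at two points.

The proof also repairs a step of [DJ] for $i=2,6$; see the remark in Section 4. It uses no lemma of the papers above. Theorems 1 and 2 rely only on the prime ideal representation stated next.

## 2. Preliminaries

The downsets of a poset $X$ form a co-Heyting algebra $\mathcal D(X)$, with $a-b={\downarrow}(a\setminus b)$. Thus $b\ll a$ means that $b\subseteq a$ and every point of $a$ lies below a point of $a\setminus b$. In that case $b$ contains no maximal point of $a$.

Let $\operatorname{Spec}L$ be the set of prime ideals of $L$, ordered by inclusion. The standard representation theorem (see [E], with the order reversed) says that
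$$a\mapsto\{p\in\operatorname{Spec}L: a\notin p\}$$
embeds $L$ in $\mathcal D(\operatorname{Spec}L)$, and is onto if $L$ is finite. We identify $L$ with its image.

A *cone* of $X$ is a set ${\uparrow}x$. We say that $X$ has *type $i$* if all its cones are as in the table. The following facts are classical (compare [CZ]); a proof is included in the appendix.

**Lemma 4.** *If $X$ has type $i$, then $\mathcal D(X)\in\mathcal V_i$. If $L\in\mathcal V_i$, then $\operatorname{Spec}L$ has type $i$. For $3\le i\le 6$, the variety $\mathcal V_i$ is locally finite.*

A *cover*, or surjective p-morphism, is a surjection of posets $f:Y\to X$ with $f({\uparrow}y)={\uparrow}f(y)$ for all $y$. Equivalently,
$${\downarrow}f^{-1}(x)=f^{-1}({\downarrow}x)\neq\emptyset\qquad\text{for all }x\in X. \tag{1}$$
Then $f^{-1}$ commutes with ${\downarrow}$ and with the Boolean operations, so it embeds $\mathcal D(X)$ in $\mathcal D(Y)$.

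We freely use the rules $(a-b)-c=a-(b\vee c)$ and $\neg\neg\neg a=\neg a$, and the fact that $b\ll a\le a'$ implies $b\ll a'$.

If $(a_1,a_2)$ is a splitting of $(a,b_1,b_2)$ and $b=b_1\vee b_2\ll a$, then
$$a_1\vee a_2=a,\qquad a_j\wedge b=b_j,\qquad a_j-b=a_j. \tag{2}$$
The first equation holds because $a_2\le a$ and $a_1=a-a_2$. For $j=1$, the others follow from $a_1\wedge b_2\le a_1\wedge a_2\le b_1$ and $a_1-b=(a-b)-a_2=a_1$. The case $j=2$ is symmetric.

## 3. Proof of Theorem 1

Let $L$ be existentially closed in $\mathcal V_i$, and let $X=\operatorname{Spec}L$. For any cover $\pi:Y\to X$ with $Y$ of type $i$, the map $\pi^{-1}$ embeds $L$ in $\mathcal D(Y)\in\mathcal V_i$. So it suffices to find witnesses for each instance of the axioms in some such $\mathcal D(Y)$.

### Density

Let $c\ll a\ne0$ in $L$, and let $M$ be the set of maximal points of $a$. The union of a nonempty chain of prime ideals omitting $a$ is another such ideal, so $a={\downarrow}M$ by Zorn's lemma. Also $c\subseteq a\setminus M$.

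Insert a new point immediately below each point of $M$. That is, order
$$Y=(X\times\{1\})\cup(M\times\{0\})$$
lexicographically. The first projection $\pi$ is a cover. Put
$$b={\downarrow}(M\times\{0\})=\pi^{-1}(a)\setminus(M\times\{1\}).$$
Then $b\ne\emptyset$ and $\pi^{-1}(c)\ll b\ll\pi^{-1}(a)$.

Two points of $Y$ are comparable if their images are, and they have a common upper bound if their images do. So types 1, 2 and 6 are preserved, which proves (D) in these cases.

For (D′), let $i\in\{3,4,5\}$ and $a=\neg\neg a\ne0$. If $a\ne M$, then $a\setminus M$ is already a witness in $\mathcal D(X)$. If $a=M$, then $a={\downarrow}(X\setminus\neg a)$ is an antichain, so it equals the upset $X\setminus\neg a$. Its points are therefore both minimal and maximal in $X$. The construction above, with $c=0$, turns these isolated points into two-element chains, which preserves type $i$.

### Splitting

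Let $(a,b_1,b_2)$ satisfy the hypotheses of $S_i$. Put
$$X_0=b_1\cap b_2,\qquad X_1=a\setminus b_2,\qquad X_2=a\setminus b_1,\qquad X_3=X\setminus a .$$
The union of these sets is $X$, and only $X_1$ and $X_2$ overlap. Order the four *labels* by $0<1<3$ and $0<2<3$, with $1,2$ incomparable. Give
$$Y=\{(x,k):x\in X_k\}$$
the product order, and let $\pi$ be the first projection.

Let $(x,k)\in Y$ with $k\ne0$. Each $y\ge x$ has exactly one label $l\ge k$, namely $k$ if $y\in a$ and $3$ otherwise. So $\pi$ maps ${\uparrow}(x,k)$ isomorphically onto ${\uparrow}x$. For $k=0$ we have ${\uparrow}(x,0)=\pi^{-1}({\uparrow}x)$. Hence $\pi$ is a cover. Since $b_1\cup b_2\ll a\ne\emptyset$, we also have:

> (∗) Labels 1 and 2 both occur, and every point labelled 0 lies below a point labelled 1 and below a point labelled 2.

For $j=1,2$, let $a_j$ be the set of points labelled $0$ or $j$. These are nonempty downsets, and
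$$a_1\cup a_2=\pi^{-1}(a),\qquad a_1\cap a_2=\pi^{-1}(b_1\cap b_2),\qquad a_j\supseteq\pi^{-1}(b_j).$$
The set $\pi^{-1}(a)\setminus a_2$ consists of the points labelled 1, so (∗) gives $\pi^{-1}(a)-a_2=a_1$. Symmetrically, $\pi^{-1}(a)-a_1=a_2$. Thus $(a_1,a_2)$ is a splitting.

It remains to ensure that $Y$ has type $i$. Only the cones ${\uparrow}(x,0)$ with $x\in X_0$ need attention.

- **Types 1 and 6.** For $i=1$ there is nothing to check. For $i=6$ the side condition says that $X_0=\emptyset$.
- **No 3-element chain ($i=3,5$).** Distinct points of a fibre are incomparable, so $\pi$ is strictly increasing.
- **Directedness ($i=2,5$).** The side condition $x\notin\neg\neg a$ says that ${\uparrow}x\subseteq{\downarrow}X_3$. So any two points of ${\uparrow}x$ have a common upper bound $z\in X_3$, and $(z,3)$ lies above all their preimages.
- **Type 4.** Here we adjust $Y$. The side condition $x\notin\neg a$ says that ${\uparrow}x\subseteq a$. As $x$ is not maximal in $a$, we have ${\uparrow}x=\{x,m,m'\}$ with $m,m'>x$ maximal and possibly equal. Both lie in $a\setminus(b_1\cup b_2)$. For each $x\in X_0$, delete $(x,0)$ and add, as a new connected component, a labelled copy of the subposet $\{(x,0),(m,1),(m',2)\}$. The result has type 4, the projection is still a cover, and (∗) still holds. So the labels define a splitting exactly as before. ∎

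## 4. Proof of Theorem 2

We use induction on $|B|$, and may assume $A\ne B$. Write $B=\mathcal D(Q)$, where $Q$ is a finite poset of type $i$.

### Step 1. Two points with the same points above them

Write $p\sim q$ if $p$ and $q$ belong to the same members of $A$. Each class $C$ equals $a\setminus a'$, where $a$ is the least member of $A$ containing $C$ and $a'$ is the greatest one disjoint from $C$. So ${\downarrow}C=a-a'\in A$. Consequently,
$$p\sim q\ \text{ and }\ p\le r\quad\Longrightarrow\quad q\le r'\ \text{ for some } r'\sim r. \tag{3}$$

Some class has more than one point, since otherwise $A$ would contain every ${\downarrow}q$. Let $v$ be maximal among the points of all such classes. Let $u$ be maximal among the other points of the class of $v$. Then $v\not\le u$, and
$$u<r\iff v<r\qquad\text{for all } r\notin\{u,v\}. \tag{4}$$
Indeed, if $v<r$, then $r$ is alone in its class, so (3) gives $u<r$. If $u<r$, then $v\le r'$ for some $r'\sim r$. The maximality of $u$ excludes $r'=v$. So $r'>v$ is alone in its class, and $r=r'$.

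By (4), if a set contains both or neither of $u,v$, then so does its downward closure. Hence
$$B'=\{b\in B: u\in b\iff v\in b\}$$
is a subalgebra of $B$. It contains $A$ but not the element ${\downarrow}u$. By induction there is an embedding $\varphi:B'\to L$ fixing $A$.

### Step 2. Reduction to dividing one fibre

Let $X=\operatorname{Spec}L$ and $x\in X$. The intersection of the $b\in B'$ with $x\in\varphi(b)$ is not contained in the union of the $b\in B'$ with $x\notin\varphi(b)$, as one sees by applying $\varphi$. Choose $f(x)$ in the first set and outside the second. This defines a map $f:X\to Q$ with
$$f^{-1}(b)=\varphi(b)\qquad\text{for all }b\in B'. \tag{5}$$

Let $q\notin\{u,v\}$. By (4), both ${\downarrow}q$ and $({\downarrow}q)\setminus\{q\}$ belong to $B'$. Their co-Heyting difference is ${\downarrow}q$. Applying $\varphi$ and using (5), we get
$${\downarrow}f^{-1}(q)=f^{-1}({\downarrow}q)\in L\setminus\{0\}. \tag{6}$$

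We may redistribute the points of $F=f^{-1}(\{u,v\})$ between $u$ and $v$ in any way without affecting (5). **It suffices to do this so that (6) also holds for $q=u$ and $q=v$.** Then $f$ is a cover by (1), and $f^{-1}$ is an embedding of $B$ extending $\varphi$. Its image lies in $L$, since every downset of $Q$ is a finite union of sets ${\downarrow}q$.

### Step 3. Dividing the fibre

Put
$$g={\downarrow}u\cup{\downarrow}v,\qquad h_u=({\downarrow}u)\setminus\{u,v\},\qquad h_v=({\downarrow}v)\setminus\{u,v\},\qquad h=h_u\cup h_v .$$
By (4), no point lies strictly between $u$ and $v$. So these sets are downsets, and they belong to $B'$. Let $G,H_u,H_v,H$ be their images under $\varphi$. Then $H\ll G\ne0$ and $F=G\setminus H$.

**Case 1: $u$ and $v$ are incomparable.** We apply $S_i$ to $(G,H_u,H_v)$. The side condition can be checked in $B$, and it is vacuous for $i=1,3$. Suppose $w\in h_u\cap h_v$.

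- For $i=6$ this is impossible, as ${\uparrow}w$ is a chain.
- For $i=2,5$, the points $u,v$ have a common upper bound, necessarily outside $g$. So $\neg g=1$ and $\neg\neg g=0$.
- For $i=4$, we have ${\uparrow}w=\{w,u,v\}\subseteq g$, so $w\notin\neg g$.

Thus there is a splitting $(U,V)$ in $L$. Since $U\cup V=G$ and $U\cap V\subseteq H$, the sets $U\setminus H$ and $V\setminus H$ partition $F$. Send the first to $u$ and the second to $v$. By (2),
$$f^{-1}({\downarrow}u)=H_u\cup(U\setminus H)=U=U-H={\downarrow}f^{-1}(u). \tag{7}$$
This is (6) for $u$, and the case of $v$ is symmetric.

**Case 2: $u<v$.** It suffices to find $U\in L$ with
$$0\ne U\ll G,\qquad U\cap H=H_u,\qquad U-H=U. \tag{8}$$
Indeed, send $U\setminus H$ to $u$ and the rest of $F$ to $v$. Then (7) holds again, and
$$f^{-1}({\downarrow}v)=G=G-(H\cup U)={\downarrow}f^{-1}(v).$$

*Let $i\in\{1,2,6\}$.* By (D), choose $E\ne0$ with $H\ll E\ll G$. We apply $S_i$ to $(E,H_u,H-H_u)$, whose last two entries have join $H$. The side condition is vacuous for $i=1$ and holds in the other two cases:

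- For $i=2$, we have $E\ll1$, so $\neg\neg E=0$.
- For $i=6$, every point of $h\setminus h_u$ is incomparable with $u$, so it has no common lower bound with $u$. Hence $h_u\cap(h-h_u)=\emptyset$.

By (2), the first component $U$ of the splitting satisfies (8).

*Let $i\in\{3,4,5\}$.* Then $u$ is minimal and $v$ is maximal in $Q$. So $H_u=0$. Also $g=\neg(Q\setminus\{v\})$ in $B$, so $g=\neg\neg g$ and $G=\neg\neg G$.

The side condition for $(G,0,H)$ is trivial. Let $(G_1,G_2)$ be a splitting of this triple. Then $G_1=G-G_2=\neg(\neg G\vee G_2)$, so $G_1=\neg\neg G_1\ne0$. By (D′), choose $U\neq0$ with $U\ll G_1$. By (2), $U\cap H\subseteq G_1\cap H=\emptyset$, and (8) follows. ∎

**Remark.** In the arXiv version of [DJ, §§5 and 9], Case 2 for $i=2,6$ is referred to the argument for $i=1$, which splits $(G,H_u,H)$. The side condition can fail there. Take for $B$ the chain $0<h<e<1$ and let $A=\{0,h,1\}$. The triple is then $(1,h,h)$. It has no splitting in any member of $\mathcal V_2\supseteq\mathcal V_6$, since a splitting would give $h=a_1\wedge a_2=\neg a_2\wedge\neg\neg a_2=0$. This is why we apply density first and use $H-H_u$.

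## 5. Proof of Corollary 3

Let $T_i$ consist of the axioms of $\mathcal V_i$ together with $D_i$ and $S_i$. Every member of $\mathcal V_i$ embeds in an existentially closed one, which is a model of $T_i$ by Theorem 1. So it remains to show that $T_i$ eliminates quantifiers.

By local finiteness and Theorem 2, an isomorphism between finite subalgebras of two models of $T_i$ extends to another such isomorphism with any prescribed element in its domain or range. By back-and-forth, tuples with the same quantifier-free type have the same type. This is the usual criterion for quantifier elimination. ∎

## Appendix. Proof of Lemma 4

Let $x,y\in\mathcal D(X)$. A point $p$ lies in $x-y$ exactly when ${\uparrow}p$ meets $x\setminus y$. So $p$ lies in the left side of each identity exactly in the following situation.

- **(e2):** There are $q,r\ge p$ with $q\notin x$ and ${\uparrow}r\subseteq x$. Such $q,r$ have no common upper bound.
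- **(e3):** There are $r\ge q\ge p$ with $p\in y$, $q\in x\setminus y$ and $r\notin x$. This forces $p<q<r$.
- **(e6):** There are $q,r\ge p$ with $q\in x\setminus y$ and $r\in y\setminus x$. Such $q,r$ are incomparable.
- **(e4):** There are $q,r$ as for (e6), and some $s\ge p$ lies in exactly one of $x$ and $\neg y$. If $X$ has no 3-element chain, then $q,r$ are maximal. Then $p,q$ lie in both $x$ and $\neg y$, while $r$ lies in neither. So $p,q,r,s$ are four distinct points of ${\uparrow}p$.

This proves the first assertion.

For the second, let $X=\operatorname{Spec}L$. We show that each forbidden configuration arises as above from some $x,y\in L$. If $q\not\le r$, some member of $L$ contains the point $r$ but not $q$. This settles (e3) and (e6). Given distinct maximal points $q,r,s>p$, taking intersections gives $x,y\in L$ that meet $\{q,r,s\}$ in $\{q\}$ and $\{r\}$ respectively. This settles (e4). If $q,r\ge p$ have no common upper bound, then as ideals they generate $L$, by the prime ideal theorem. So $X=x\cup z$ for some $x,z\in L$ with $q\notin x$ and $r\notin z$. Then ${\uparrow}r\subseteq x$, which settles (e2).

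Finally, restriction to cones embeds $L$ in the product of the algebras $\mathcal D({\uparrow}p)$. For $i=6$, any $n$ elements of a factor generate at most $n+2$ elements. For $i=3,4,5$, a nonempty downset of ${\uparrow}p$ is determined by its trace on the antichain $({\uparrow}p)\setminus\{p\}$, where the operations are Boolean. So $n$ elements generate at most $2^{2^n}+1$ elements. Thus the elements of an $n$-generated algebra are separated by homomorphisms onto algebras of bounded size. Up to isomorphism there are finitely many such homomorphisms, so the algebra is finite. ∎
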